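\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\maxroot}{maxroot}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\conv}[1]{\boxplus_{#1}^{n}}
\newcommand{\AND}{\quad\text{and}\quad}

\title{A short proof of the root bound for the\\ rectangular additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bound of Gribinski and Marcus on the largest root of the rectangular additive convolution, including the cases of equality.
A change of coordinates factors the quadratic operator in the bound and leaves a pair of linear inequalities.
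An Abel expansion with nonnegative coefficients reduces these to the case where each polynomial has one repeated root, and that case is read off from a three-term recurrence.
Beyond elementary calculus, the proof uses only the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of one of the root bounds of finite free probability.
The convolutions in that theory compute expected characteristic polynomials of randomly rotated matrices, and bounds on their largest roots lead to Ramanujan graphs \cite{IF4, biregular}.
For sums of rectangular matrices, the convolution and the bound are both due to Gribinski and Marcus \cite{GM}, who drew on the rectangular free convolution of Benaych-Georges \cite{BG}.

\subsection{Previous work}\label{sec:previous}

The model for these bounds concerns the symmetric additive convolution $\boxplus_d$ and the operator $U_h f = f - h f'$ \cite{MSS}.

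\begin{theorem}[Marcus, Spielman, Srivastava]\label{thm:symmetric}
If $p$ and $q$ are real rooted of degree $d$ and $h>0$, then
\[
\maxroot U_h[p \boxplus_d q] \leq \maxroot U_h p + \maxroot U_h q - dh .
\]
\end{theorem}

The rectangular convolution $\conv{d}$, defined in Section~\ref{sec:convolution}, has a second integer parameter $n \geq 0$.
Its effect on the roots is measured by
\[
[W^n_\alpha f](t) = t^{2n} f(t^2)^2 - \alpha^2 \, [f(t^2)]' \, [t^{2n} f(t^2)]'
\AND
\Theta^n_\alpha(f) = \sqrt{n^2\alpha^2 + (\maxroot W^n_\alpha f)^2}.
\]
Here $\maxroot$ denotes the largest real root, and is taken to be $0$ if there is none.
The result we prove is \cite[Theorem 1.3]{GM}.

\begin{theorem}[Gribinski, Marcus]\label{thm:main}
Let $p$ and $q$ be polynomials of degree at most $d$ whose roots are all real and nonnegative, and suppose $p \conv{d} q \neq 0$.
Then for all $\alpha > 0$,
\[
\Theta^n_\alpha(p \conv{d} q) \leq \Theta^n_\alpha(p) + \Theta^n_\alpha(q) - (n+2d)\alpha .
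\]
Equality holds exactly when one of $p,q$ is a monomial of degree $d$, or both are monomials.
\end{theorem}

\begin{remark}
The statement in \cite{GM} lists only the first case of equality.
The second is needed when both degrees are less than $d$: since $\Theta^n_\alpha(s^k) = (n+2k)\alpha$, equality holds for $p=q=s^2$ and $d=3$.
It is also shown in \cite{GM} that all roots of $p \conv{d} q$ and of $W^n_\alpha[p \conv{d} q]$ are real, so nothing is lost by looking only at real roots.
Our proof does not use this fact.
\end{remark}

The case $n=0$ of Theorem~\ref{thm:main} was proved in \cite{MSS}.
Leake and Ryder \cite{LR} simplified and generalized the proof of Theorem~\ref{thm:symmetric}, but for $n>0$ we know of no proof of Theorem~\ref{thm:main} other than the one in \cite{GM}.
That proof combines an induction on $d$ with a compactness argument in which roots are ``pinched'' together, and ends in two base cases.
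The first is settled with computer algebra.
The second needs a bound on the Cauchy transform of Gegenbauer polynomials, which comes from a monotonicity theorem and the limiting root distribution of \cite{KV}.

From \cite{GM} we keep the induction on $d$ and a generating function.
We also use a lemma on derivatives from \cite{MSS}.
All three are proved again below.
The rest of the argument is replaced as follows.
\begin{enumerate}
\item In suitable coordinates, $W^n_\alpha$ is a product of two linear expressions and the square root in $\Theta^n_\alpha$ disappears.
The first base case then follows from two applications of the lemma on derivatives.
\item Pinching and compactness are replaced by one explicit expansion.
\item The analysis of Gegenbauer polynomials is replaced by the identity \eqref{eq:positive}, in which every coefficient is positive.
\end{enumerate}

\subsection{Structure}

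Section~\ref{sec:convolution} recalls the convolution, and Section~\ref{sec:coordinates} introduces the coordinates.
Section~\ref{sec:reductions} contains the two reductions used in the induction.
Section~\ref{sec:base} treats the one remaining base case and proves Theorem~\ref{thm:main}.
Section~\ref{sec:illustration}, which is not needed for the proof, shows that the same expansion turns Theorem~\ref{thm:symmetric} into an identity.
We close with two questions in Section~\ref{sec:further}.

\section{The Convolution}\label{sec:convolution}

We fix $n$ throughout and write polynomials in the variable $s$.
Let $\PP$ be the set of polynomials with positive leading coefficient whose roots are all real and nonnegative.
Positive constants belong to $\PP$.
Multiplying by a nonzero constant does not change $\Theta^n_\alpha$, so it suffices to prove Theorem~\ref{thm:main} for $p,q \in \PP$.

\begin{definition}
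Let $w_k = k!\,(n+k)!$.
The \emph{rectangular additive convolution} is the bilinear operation on polynomials of degree at most $d$ given by
\begin{equation}\label{eq:def}
s^i \conv{d} s^j = \frac{w_i\, w_j}{w_d\, w_{i+j-d}}\, s^{i+j-d} \quad \text{if } i+j \geq d,
\end{equation}
and by $s^i \conv{d} s^j = 0$ otherwise.
\end{definition}

The operation is symmetric and has $s^d$ as its identity.
For $p,q \in \PP$, the convolution is zero if $\deg p + \deg q < d$, and has positive leading coefficient otherwise.

The operator
\[
\Delta f = s f'' + (n+1) f' = s^{-n}\,(s^{n+1} f')'
\]
sends $s^k/w_k$ to $s^{k-1}/w_{k-1}$ and sends constants to $0$.
Comparing monomials in \eqref{eq:def} therefore gives the following rule (compare \cite[Lemma 2.2]{GM}):
\begin{equation}\label{eq:reduce}
p \conv{d} q = \frac{1}{d(n+d)}\; p \conv{d-1} \Delta q \qquad \text{whenever } \deg p < d .
\end{equation}

\section{The coordinates}\label{sec:coordinates}

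We first remove the parameter $\alpha$.
Expanding the definition,
\[
[W^n_\alpha f](t) = t^{2n}\left( f^2 - 4\alpha^2 \left( n f f' + t^2 (f')^2 \right) \right),
\]
with $f$ and $f'$ evaluated at $t^2$.
So $\tilde f(s) = f(4\alpha^2 s)$ satisfies $\Theta^n_\alpha(f) = 2\alpha\, \Theta^n_{1/2}(\tilde f)$.
By \eqref{eq:def}, the map $f \mapsto \tilde f$ commutes with $\conv{d}$ up to a positive constant.
Hence we may take $\alpha = 1/2$, and we write $W$ and $\Theta$ for $W^n_{1/2}$ and $\Theta^n_{1/2}$.

Now parametrize $t \geq 0$ by $x \geq 0$, where
\[
t^2 = xy \AND y = x+n .
\]
From here on, $y$ always stands for $x+n$.
These coordinates are suggested by the bivariate polynomial $y^n f(xy)$ that \cite{GM} uses to prove real rootedness.
They give
\begin{equation}\label{eq:factor}
[Wf](t) = t^{2n}\, \big( f(xy) - y f'(xy) \big) \big( f(xy) + x f'(xy) \big)
\AND
\sqrt{\frac{n^2}{4} + t^2} = x + \frac n2 .
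\end{equation}

\begin{definition}
For a real polynomial $f$ with positive leading coefficient, let $K(f)$ be the least $x_0 \geq 0$ such that
\begin{equation}\label{eq:linear}
0 \leq y f'(xy) < f(xy)
\end{equation}
holds for all $x > x_0$.
\end{definition}

This is well defined, since \eqref{eq:linear} holds for all large $x$.
By continuity, \eqref{eq:linear} holds with weak inequalities for all $x \geq K(f)$.
The point of the definition is that these inequalities are linear in $f$.

We will compare $K$ with the quantity in Theorem~\ref{thm:symmetric}.
Let $h>0$, let $f$ be real rooted and nonconstant with roots $\rho_i$, and set $M_h(f) = \maxroot U_h f$.
To the right of $\maxroot f$, the function $hf'/f = \sum_i h/(s-\rho_i)$ decreases strictly from $\infty$ to $0$.
Therefore
\begin{equation}\label{eq:M}
M_h(f) \leq s \iff s > \maxroot f \ \text{ and } \ h f'(s)/f(s) \leq 1 ,
\end{equation}
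and $M_h(f) = s$ corresponds to $hf'(s)/f(s) = 1$.

\begin{lemma}\label{lem:K}
Let $f$ be a real polynomial with positive leading coefficient.
\begin{enumerate}
\item[(a)] $\Theta(f) \leq K(f) + n/2$, with equality if $f \in \PP$.
\item[(b)] If $f \in \PP$, then $K(f) \geq \deg f$, with equality exactly when $f$ is a monomial.
\item[(c)] If $f \in \PP$ is nonconstant and $x>0$, then $K(f) \leq x$ if and only if $M_y(f) \leq xy$.
The same is true with strict inequalities.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x > K(f)$, every factor of $Wf$ in \eqref{eq:factor} is positive.
Since $Wf$ is even, $\maxroot Wf \geq 0$, and the inequality in (a) follows.
A constant has $K(f) = 0$ and $\Theta(f) = n/2$, so it remains to consider a nonconstant $f \in \PP$, with roots $\rho_i \geq 0$.

The values $x>0$ with $xy > \maxroot f$ form an open half-line, on which
\[
\frac{y f'(xy)}{f(xy)} = \sum_i \frac{1}{x - \rho_i/y}
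\]
decreases strictly from $\infty$ to $0$.
So $K(f)$ is the point of this half-line at which the sum equals $1$.
There $Wf$ vanishes by \eqref{eq:factor}, which gives equality in (a).
The sum is at least $(\deg f)/x$, with equality exactly when every $\rho_i$ is $0$, which gives (b).
Comparing with \eqref{eq:M} gives (c).
\end{proof}

\section{Reductions}\label{sec:reductions}

The induction rests on two lemmas, which we state now and prove in Section~\ref{sec:lemmas}.
The first lowers the degree.
It corresponds to the base case of \cite{GM} that was treated by computer.

\begin{lemma}\label{lem:delta}
If $p \in \PP$ is nonconstant, then $\Delta p \in \PP$ and $K(\Delta p) \leq K(p) - 1$.
The inequality is strict unless $p$ is a monomial.
\end{lemma}

The second takes the place of pinching.
For an integer $j \geq 0$ and a real number $a \geq j$, let
\[
B_{a,j}(s) = \big( s - (a-j)(a+n) \big)^j \in \PP .
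\]
For $j \geq 1$ we have $M_{a+n}(B_{a,j}) = a(a+n)$, and so $K(B_{a,j}) = a$.
Also $K(B_{a,0}) = 0$.

\begin{lemma}\label{lem:expand}
Let $p \in \PP$ have degree $d \geq 1$, and let $a \geq K(p)$.
Then $p = \sum_{j=0}^d \beta_j B_{a,j}$, where every $\beta_j \geq 0$ and $\beta_d > 0$.
\end{lemma}

\subsection{The Derivative}

Both lemmas come from the following inequality of Marcus, Spielman and Srivastava \cite{MSS}.
We prove it by a convexity argument of the kind familiar from the barrier method \cite{ICM}.

\begin{lemma}\label{lem:derivative}
If $f$ is real rooted of degree at least $2$ and $h>0$, then $M_h(f') \leq M_h(f) - h$.
The inequality is strict if $f$ has two distinct roots.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the roots of $f$, and let $s_0 = M_h(f) - h$.
The sum $\sum_i h/(s_0 + h - \rho_i) = 1$ has at least two terms, all positive, so each is less than $1$.
Hence $s_0 > \maxroot f \geq \maxroot f'$.

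For $s > \maxroot f$, let $S_k = \sum_i (s-\rho_i)^{-k}$ and $\phi = f/f' = 1/S_1$.
By Cauchy--Schwarz,
\[
\phi'' = 2\,(S_2^2 - S_1 S_3)/S_1^3 \leq 0 ,
\]
strictly if $f$ has two distinct roots.
So $\phi$ lies below its tangent line at $s_0$.
Since $\phi' = 1 - \phi f''/f'$, this gives
\[
h = \phi(s_0 + h) \leq \phi(s_0) + h\phi'(s_0) = h + \phi(s_0)\left( 1 - h\,\frac{f''(s_0)}{f'(s_0)} \right).
\]
As $\phi(s_0) > 0$, we get $h f''(s_0)/f'(s_0) \leq 1$, again strictly if $f$ has two distinct roots.
Now apply \eqref{eq:M}.
\end{proof}

\subsection{The Two Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
Rolle's theorem, applied to $s^n \Delta p = (s^{n+1}p')'$, shows that $\Delta p \in \PP$.
If $\deg p = 1$, then $K(\Delta p) = 0$ and the claim is Lemma~\ref{lem:K}(b).
So assume $\deg p \geq 2$.

Let $f \in \PP$ be nonconstant, let $k \geq 0$ be an integer, and let $u > 0$ and $v = u+k$.
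If $uv > \maxroot f$, then at the point $s = uv$ we have
\[
1 - u\,\frac{(s^k f)'}{s^k f} = 1 - \frac kv - u\,\frac{f'}{f} = \frac uv \left( 1 - v\,\frac{f'}{f} \right).
\]
So by \eqref{eq:M},
\begin{equation}\label{eq:swap}
M_v(f) \leq uv \iff M_u(s^k f) \leq uv ,
\end{equation}
and likewise with strict inequalities.

Take $x = K(p) \geq 2$, so that $M_y(p) \leq xy$ by Lemma~\ref{lem:K}(c).
We obtain, in turn,
\begin{align*}
M_y(p') &\leq (x-1)\,y && \text{by Lemma~\ref{lem:derivative},}\\
M_{x-1}(s^{n+1}p') &\leq (x-1)\,y && \text{by \eqref{eq:swap} with } k = n+1,\\
M_{x-1}(s^{n}\Delta p) &\leq (x-1)(y-1) && \text{by Lemma~\ref{lem:derivative},}\\
M_{y-1}(\Delta p) &\leq (x-1)(y-1) && \text{by \eqref{eq:swap} with } k = n .
\end{align*}
By Lemma~\ref{lem:K}(c), the last line says that $K(\Delta p) \leq x-1$.
If $p$ is not a monomial, then $p'$ has a positive root, so $s^{n+1}p'$ has two distinct roots.
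The last two lines are then strict.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
We use a form of Abel's expansion \cite{Abel, Roman}.
For any polynomial $f$ and any real $c$ and $h$,
\begin{equation}\label{eq:abel}
f(s) = \sum_{j \geq 0} [U_h f^{(j)}](c - jh)\; \frac{(s - c + jh)^j}{j!} .
\end{equation}
By linearity, it is enough to check this for $f = (s-c+kh)^k/k!$.
The coefficient $[U_h f^{(j)}](c-jh)$ is then $0$ for $j>k$ and $1$ for $j=k$.
For $j = k-i$ with $i \geq 1$, it is $(ih)^i/i! - h\,(ih)^{i-1}/(i-1)! = 0$, as required.

Now take $f = p$, $h = a+n$ and $c = ah$, so that $(s-c+jh)^j = B_{a,j}$.
(Note that $a \geq d$ by Lemma~\ref{lem:K}(b).)
We have $M_h(p) \leq c$ by Lemma~\ref{lem:K}(c).
Repeated use of Lemma~\ref{lem:derivative} gives $M_h(p^{(j)}) \leq c - jh$ for $j<d$, so $[U_h p^{(j)}](c-jh) \geq 0$.
Finally, $\beta_d$ is the leading coefficient of $p$.
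\end{proof}

\section{The Base Case}\label{sec:base}

The reductions leave a single pair of polynomials to be examined directly.

\begin{lemma}\label{lem:base}
Let $a, b > d \geq 1$, let $r = B_{a,d} \conv{d} B_{b,d}$, and let $x = a+b-d$.
Then
\[
0 < y\, r'(xy) < r(xy).
\]
\end{lemma}

We first deduce the main theorem, and then prove the lemma in Section~\ref{sec:recurrence}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p,q \in \PP$ have degree at most $d$, with $\deg p + \deg q \geq d$, and let $r = p \conv{d} q$.
Call the pair $(p,q)$ \emph{exceptional} if one of the two is a monomial of degree $d$, or both are monomials.
We claim that
\begin{equation}\label{eq:goal}
K(r) \leq K(p) + K(q) - d ,
\end{equation}
with equality exactly for exceptional pairs.

For an exceptional pair, $r$ is a positive multiple of $p$, of $q$, or of $s^{\deg p + \deg q - d}$.
So $r \in \PP$, and equality holds in \eqref{eq:goal} by Lemma~\ref{lem:K}(b).
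In view of Lemma~\ref{lem:K}(a), the claim therefore implies the theorem.
We prove it by induction on $d$.
When $d=0$ every pair is exceptional, so let $d \geq 1$.

\medskip\noindent
\emph{Case 1: one of the degrees is less than $d$.}
Say $\deg p < d$, so that $q$ is nonconstant.
By \eqref{eq:reduce}, the inductive hypothesis and Lemma~\ref{lem:delta},
\[
K(r) = K(p \conv{d-1} \Delta q) \leq K(p) + K(\Delta q) - (d-1) \leq K(p) + K(q) - d .
\]
Equality forces $q$ to be a monomial.
If also $\deg q < d$, then by symmetry it forces $p$ to be a monomial too.
Either way the pair is exceptional.

\medskip\noindent
\emph{Case 2: both degrees equal $d$.}
We may assume the pair is not exceptional, so that $K(p) > d$ and $K(q) > d$.
Let $x_0 = K(p) + K(q) - d$.
Given $x \geq x_0$, write $x = a+b-d$ with $a \geq K(p)$ and $b \geq K(q)$.
By Lemma~\ref{lem:expand}, $r$ is a nonnegative combination of the polynomials
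\[
r_{jk} = B_{a,j} \conv{d} B_{b,k} \qquad (0 \leq j,k \leq d),
\]
and the coefficient of $r_{dd}$ is positive.
If $(j,k) \neq (d,d)$, then either $r_{jk} = 0$, or $K(r_{jk}) \leq a+b-d = x$ by Case 1.
In both cases
\[
0 \leq y\, r_{jk}'(xy) \leq r_{jk}(xy).
\]
For $r_{dd}$, these inequalities hold strictly by Lemma~\ref{lem:base}.
Adding them up gives $0 < y\, r'(xy) < r(xy)$ for every $x \geq x_0$.
By continuity the same holds for $x$ slightly less than $x_0$, so $K(r) < x_0$.
\end{proof}

\subsection{The Recurrence}\label{sec:recurrence}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $\lambda = (a-d)(a+n)$ and $\mu = (b-d)(b+n)$, so that $r = (s-\lambda)^d \conv{d} (s-\mu)^d$.
We begin with the generating function of \cite[Lemma 5.5]{GM}.
Expanding both powers and applying \eqref{eq:def},
\[
\binom{n+d}{d}\, r(s) = \sum_{i+j+\ell = d} \binom{n+\ell}{\ell} \binom{n+\ell+i}{i} \binom{n+\ell+j}{j} (-\lambda)^i (-\mu)^j s^\ell .
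\]
Write $[z^k]$ for the coefficient of $z^k$ in a formal power series.
Applying the binomial series in $i$ and $j$, and then in $\ell$, gives
\begin{equation}\label{eq:gf}
\binom{n+d}{d}\, r(s) = [z^d] \sum_{\ell \geq 0} \binom{n+\ell}{\ell} \frac{(sz)^\ell}{\big((1+\lambda z)(1+\mu z)\big)^{n+\ell+1}} = [z^d]\, Q^{-n-1},
\end{equation}
where $Q = (1+\lambda z)(1+\mu z) - sz$.

Define the positive numbers $u = (a-d)(b-d)$ and $v = (a+n)(b+n)$.
Since $y = a+b-d+n$, multiplying out shows that
\[
\lambda\mu = uv, \qquad \lambda + \mu = (x-d)\,y - 2u, \qquad v = u + (n+d)\,y .
\]
So at $s = xy$ we have $Q = 1 - (2u+dy)z + uvz^2$.
For this $Q$, let $c_k = [z^k]\,Q^{-n-2}$, so that $c_0 = 1$ and $c_{-1} = 0$.

Let $N = \binom{n+d}{d}/(n+1)$.
Differentiating \eqref{eq:gf} in $s$, and separately using $d\,[z^d]\,Q^{-n-1} = [z^{d-1}]\,\partial_z Q^{-n-1}$, we get
\[
N r'(xy) = c_{d-1}
\AND
d N r(xy) = (2u+dy)\,c_{d-1} - 2uv\,c_{d-2} .
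\]
Hence
\[
dN \big( r(xy) - y\, r'(xy) \big) = 2u\,(c_{d-1} - v\,c_{d-2}),
\]
and it suffices to show that $c_{d-1} > v\,c_{d-2} \geq 0$.

The series $F = Q^{-n-2}$ satisfies $Q\,\partial_z F = -(n+2)\,F\,\partial_z Q$.
Comparing coefficients of $z^{k-1}$ gives, for $k \geq 1$,
\[
k\,c_k = (k+n+1)(2u+dy)\,c_{k-1} - (k+2n+2)\,uv\,c_{k-2} .
\]
Subtract $kv\,c_{k-1}$ from both sides and use $v = u + (n+d)y$.
The result is
\begin{equation}\label{eq:positive}
k\,(c_k - v\,c_{k-1}) = (k+2n+2)\,u\,(c_{k-1} - v\,c_{k-2}) + \big(d + n(d-k)\big)\,y\,c_{k-1} .
\end{equation}
For $1 \leq k \leq d$, both coefficients on the right are positive.
Starting from $c_0 = 1 > 0 = v\,c_{-1}$, induction on $k$ gives $c_k > v\,c_{k-1} \geq 0$ for all $0 \leq k \leq d$.
Taking $k = d-1$ finishes the proof.
\end{proof}

\section{An Illustration}\label{sec:illustration}

The role of the expansion \eqref{eq:abel} is easiest to see for the symmetric convolution, where no base case is needed.
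That convolution is bilinear and satisfies $(s-\rho)^j \boxplus_d q = \frac{j!}{d!}\, q^{(d-j)}(s-\rho)$.
Expanding $p$ by \eqref{eq:abel} with $c=a$, applying $U_h$, and evaluating at $a+b-dh$ gives
\begin{equation}\label{eq:symmetric}
d!\; \big[U_h (p \boxplus_d q)\big](a+b-dh) = \sum_{j+k=d} [U_h p^{(j)}](a - jh)\; [U_h q^{(k)}](b - kh) .
\end{equation}
Suppose $p$ and $q$ are monic and real rooted of degree $d$, and that $a > M_h(p)$ and $b \geq M_h(q)$.
By Lemma~\ref{lem:derivative}, every term on the right is nonnegative, and the term with $j=0$ is positive.
This proves Theorem~\ref{thm:symmetric}.

The principle that polynomials with one repeated root are extremal is the basis of the pinching arguments in \cite{MSS, GM}, and a close relative appears in Hoeffding's work on sums of Bernoulli variables \cite{Hoeffding}.
What \eqref{eq:abel} adds is a formula for the weights.

\section{Further Research}\label{sec:further}

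We do not know an analogue of \eqref{eq:symmetric} for $\conv{d}$, that is, a closed formula expressing $r(xy) - y\,r'(xy)$ as a sum of visibly nonnegative terms.
Such a formula would remove the induction altogether.

In another direction, Perales \cite{Perales} has shown that $\conv{d}$ preserves nonnegative real roots for every real $n > -1$.
It is natural to ask what form Theorem~\ref{thm:main} takes on that whole range.

\begin{thebibliography}{99}

\bibitem{Abel}
N.~H. Abel, Beweis eines Ausdruckes, von welchem die Binomial-Formel ein einzelner Fall ist, \emph{J. Reine Angew. Math.} 1 (1826), 159--160.

\bibitem{BG}
F.~Benaych-Georges, Rectangular random matrices, related convolution, \emph{Probab. Theory Related Fields} 144 (2009), 471--515.

\bibitem{GM}
A.~Gribinski and A.~W. Marcus, A rectangular additive convolution for polynomials, \emph{Combin. Theory} 2 (2022), no.~1, Article 16.
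Result numbers refer to arXiv:1904.11552.

\bibitem{biregular}
A.~Gribinski and A.~W. Marcus, Existence and polynomial time construction of biregular, bipartite Ramanujan graphs of all degrees, arXiv:2108.02534.

\bibitem{Hoeffding}
W.~Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956), 713--721.

\bibitem{KV}
A.~B.~J. Kuijlaars and W.~Van Assche, The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients, \emph{J. Approx. Theory} 99 (1999), 167--197.

\bibitem{LR}
J.~Leake and N.~Ryder, On the further structure of the finite free convolutions, arXiv:1811.06382.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava, Finite free convolutions of polynomials, \emph{Probab. Theory Related Fields} 182 (2022), 807--848.

\bibitem{IF4}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava, Interlacing families IV: Bipartite Ramanujan graphs of all sizes, \emph{SIAM J. Comput.} 47 (2018), 2488--2509.

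\bibitem{ICM}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava, Ramanujan graphs and the solution of the Kadison--Singer problem, arXiv:1408.4421.

\bibitem{Perales}
D.~Perales, The generalized finite free rectangular convolution preserves polynomials with all nonnegative roots, arXiv:2612.08452.

\bibitem{Roman}
S.~Roman, \emph{The Umbral Calculus}, Academic Press, 1984.

\end{thebibliography}

\end{document}
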